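# Discontinuous condensation of photons and dye molecules beyond the mean field approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean field theory predicts that the rotation and diffusion of dye molecules can make the condensation of light in a planar cavity discontinuous. We prove that the discontinuity occurs in the quantum system itself, on a two-dimensional lattice, with all thermal and quantum fluctuations retained. The number of molecules per cell is large but finite. For rotating molecules the result holds at every detuning above the tricritical value, and this threshold is sharp for a macroscopic jump of the photon density. An exact mean field criterion is also found for mobile molecules, and their phase separation is proved. The argument uses neither reflection positivity nor an expansion around the condensed phase.

## I. Introduction

Light confined between two mirrors together with a dye solution thermalizes faster than it escapes. It can therefore condense like a two-dimensional gas of massive bosons [1]. On long time scales the molecules turn toward the polarization of the field and drift into bright regions. Both processes make the photons attract each other. The orientational response of molecules in a cavity was studied in Refs. [2–4], and the phase separation of dye and light in Ref. [5].

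Fleurov and Kuklov [6] found that this attraction can change the order of the condensation. Their control parameter $x$ is half the gap between the molecular transition energy and the chemical potential, in units of temperature. For rotating molecules they located a tricritical point at $x_c\approx1.987$, above which the transition is of first order. They treat the field as a uniform c-number. They classify the transition by a sixth-order Landau expansion, which they find quantitatively accurate only for $x\le 2.1$.

It does not follow that the discontinuity survives fluctuations. Mean field theory becomes exact when infinitely many molecules couple to finitely many modes [7]. A planar cavity, however, has a finite number of molecules per mode, and an arbitrarily small correction to the free energy can round a kink.

The usual rigorous methods do not settle the question. Reflection positivity gives first-order transitions in classical models, including models with continuous symmetry [8,9], and in quantum models with large spin [10]. It is not available for bosons at a general chemical potential. Quantum Pirogov–Sinai theory [11] needs a convergent expansion around each phase, and the Goldstone modes of the condensate obstruct this.

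Here we prove the discontinuity for the quantum Hamiltonian. Section III solves the mean field problem at arbitrary field amplitude. Section IV shows that its two wells give two coexisting phases at a finite number of molecules per cell. The main observation is that two bright regions with unrelated phases can be joined at a cost much smaller than that of a wall between bright and dark regions.

## II. Variables and the Hamiltonian

We divide the cavity plane into cells $r\in\mathbb Z^2$. Each cell carries two photon modes $\vec a_r=(a_{rx},a_{ry})$ and $N$ slots for molecules. At slot $j$ the intensity of the standing wave is $g_j=g(j/N)$, where $g(\xi)=\sin^2 7\pi\xi$. A slot has an occupation $m\in\{0,1\}$ and a dipole direction $\vec n\in S^2$. Both are classical variables.

Let $\vec\eta_r=\lambda\vec a_r/\sqrt N$, where $\lambda$ is the collective coupling, and write $|\eta|^2=\vec\eta^{\,\dagger}\!\cdot\vec\eta$. In units of temperature, the lattice form of the model of Ref. [6] in a finite region $D$ is

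$$
H_D=NK\sum_{\langle rr'\rangle\subset D}|\eta_r-\eta_{r'}|^2+\sum_{r\in D}\Big[N\kappa|\eta_r|^2+\sum_{j=1}^N m_{rj}h_{rj}\Big], \tag{1}
$$

$$
h_{rj}=x\sigma^z_{rj}+\ln\cosh x+\gamma g_j|\eta_r|^2-\sqrt{g_j}\,\big(\vec n_{rj}\cdot\vec\eta_r\,\sigma^+_{rj}+{\rm H.c.}\big).
$$

Here $K>0$ is the photon stiffness, $\kappa>0$ measures the cavity frequency from the chemical potential, and $\gamma\ge0$ is the diamagnetic coefficient. Vibrons are omitted, as they are from the free energy of Ref. [6].

The partition function $Z_D$ is the average of ${\rm Tr}\,e^{-H_D}$ over the classical variables. In this average the $\vec n$ are uniform and $m=1$ with probability $\nu$, all independently. The trace over each two-level system is normalized to one.

The case $\nu=1$ describes molecules that only rotate. The diamagnetic term is then a constant shift of $\kappa$, so setting $\gamma=0$ loses no generality. The case $\nu<1$ is the grand canonical ensemble of mobile molecules, with fugacity $Y=\nu/[(1-\nu)\cosh x]$ in the notation of Ref. [6].

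### A. Mean field free energy and the main statement

Replacing $\vec\eta$ by a c-number $\phi\in\mathbb C^2$ gives the free energy per slot

$$
V(\phi)=\kappa|\phi|^2-\int_0^1\!d\xi\,\ln z_{g(\xi)},\qquad
z_g=1-\nu+\nu e^{-\gamma g|\phi|^2}\frac{\langle\cosh G\rangle_{\vec n}}{\cosh x}, \tag{2}
$$

where $G=(x^2+g|\vec n\cdot\phi|^2)^{1/2}$. Let $V_N$ be the same expression with the integral replaced by the average over slots. Then

$$
\kappa|\phi|^2-|\phi|\le V\le(\kappa+\gamma)|\phi|^2,\qquad |V_N-V|\le C|\phi|^2/N. \tag{3}
$$

We say that $V$ has *two wells* if, at some $\kappa_*>0$, it is nonnegative and vanishes exactly on two sets. The dark well is $M_-=\{0\}$. The bright well $M_+$ consists of the linearly polarized fields of one intensity $|\phi|^2=s_*>0$.

The exact pressure is $p=\lim|\Lambda|^{-1}\ln Z_\Lambda$, taken over growing squares $\Lambda$ at fixed $N$. Let $O_r$ be the number of photons, of excitations (photons plus excited molecules), or of molecules in a cell. Adding $-t\sum_rO_r$ to $H$ changes $p$ to $p(t)$ and $V$ to $V_t$. The mean field densities per slot in the two wells are $O_\pm=-\partial_tV_t|_{t=0}$, evaluated on $M_\pm$.

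**Theorem.** *Fix $K,\lambda,x>0$ and $0<\nu\le1$.*

*(i) If*

$$
9\Big(1-\frac{\tanh x}{x}\Big)>5\nu\tanh^2x, \tag{4}
$$

*then $V$ has two wells for $\gamma=0$ and for all sufficiently small $\gamma>0$. If $\gamma=0$ and (4) fails, any jump of the exact photon number per cell is $o(N)$, uniformly on compact sets of $\kappa>0$.*

*(ii) Suppose that $V$ has two wells. For every $\varepsilon>0$ and every sufficiently large finite $N$ there is a $\kappa_N$, with $|\kappa_N-\kappa_*|<\varepsilon$, at which*

$$
\Big|\frac{p'(0^+)-p'(0^-)}{N}-|O_+-O_-|\Big|<\varepsilon \tag{5}
$$

*for all three choices of $O$. In particular, the exact pressure has a kink, and the photon number per cell jumps by $N(s_*/\lambda^2\pm\varepsilon)$.*

## III. Mean field free energy at arbitrary amplitude

### A. Polarization

We have $|\vec n\cdot\phi|^2=\sum_{ik} n_iS_{ik}n_k$, where the matrix $S_{ik}={\rm Re}\,\phi_i^*\phi_k$ is nonnegative and has trace $s=|\phi|^2$. It is a convex combination of two rank-one matrices of trace $s$. By rotational symmetry these two give the same $z_g$.

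The function $\Phi(v)=\cosh\sqrt v$ is strictly convex. Hence, at fixed $s$ and $g>0$, $z_g$ is largest exactly when $S$ has rank one, which means linear polarization. This holds for all amplitudes and all $\gamma$.

For $\gamma=0$ and linear polarization, $z_g=F(gs)$, where

$$
F(u)=1-\nu+\frac{\nu}{\cosh x}\int_0^1\Phi(x^2+uy^2)\,dy .
$$

### B. Order of the transition

All Taylor coefficients of $F$ are positive, and

$$
\rho_k\equiv\frac{F^{(k+1)}(0)}{F^{(k)}(0)}=\frac{2k+1}{2(2k+3)b_k},\qquad
b_k=\frac{xI_{k-1/2}(x)}{I_{k+1/2}(x)}=2k+1+\frac{x^2}{b_{k+1}},
$$

except that $\rho_0$ carries an extra factor $\nu$. Here $I$ denotes the modified Bessel function. Its recurrences give

$$
b_{k+1}-b_k=1+x\,\partial_x\ln\big(I_{k+3/2}/I_{k+1/2}\big)\ge1 .
$$

The inequality holds because the ratio in parentheses is the derivative of the convex function $\ln\int_{-1}^1(1-y^2)^ke^{xy}dy$.

We claim that $\rho_{k+1}\ge\rho_k$ implies $\rho_k>\rho_{k-1}$ for $k\ge1$. Put $\mu=2k+1$ and $b=b_k$. The assumption reads $b_{k+1}/b\le1+4/[\mu(\mu+4)]$, so $b\ge\mu(\mu+4)/4$. Also, $x^2\ge(b-\mu)(b+1)$ gives $b_{k-1}\ge b-1-\mu/b$. Therefore

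$$
1-\frac{b_{k-1}}{b}\le\frac{1+\mu/b}{b}\le\frac{4(\mu+8)}{\mu(\mu+4)^2}<\frac4{\mu^2}.
$$

This is the claim, and the factor $\nu\le1$ only strengthens it. Thus the sequence $\rho_k$ either decreases, or first increases and then decreases. It tends to zero because $b_k\ge 2k+1$.

The function $\ell=F'/F$ is a weighted mean of the $\rho_k$, so it is positive and tends to zero as $u\to\infty$. For any level $c$,

$$
F'(u)-cF(u)=\sum_k(\rho_k-c)F^{(k)}(0)\,u^k/k! .
$$

By Descartes' rule, this series has no more positive zeros than there are sign changes in its coefficients. Since $b_0/b_1=(1-\tanh x/x)/\tanh^2x$, the inequality $\rho_1>\rho_0$ is condition (4).

*If (4) fails,* $\ell$ takes each value at most once, so it decreases. Then $V$ is strictly convex in $s$. Its minimizer is unique and continuous in $\kappa$.

*If (4) holds,* then $\ell'(0)=\rho_0(\rho_1-\rho_0)>0$, and $\ell$ takes each value at most twice. So $\ell$ rises up to some point $u_0$ and falls afterwards. It remains to average over the standing wave. Write $V=s[\kappa-R(s)]$, where

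$$
R(s)=\int_0^1\ell(ys)\,q(y)\,dy,\qquad q(y)=\frac2\pi\arccos\sqrt y .
$$

Here $q(y)$ is the fraction of heights at which $g>y$. The function

$$
\zeta(y)=-\frac{yq'(y)}{q(y)}=\frac{\sqrt y}{2\sqrt{1-y}\,\arccos\sqrt y}
$$

is strictly increasing. We have $s^2R'=\int_0^su\ell'(u)q(u/s)\,du$, which is positive for $0<s\le u_0$. At any zero of $R'$,

$$
s\,(s^2R')'=\int_0^su\ell'(u)\,q(u/s)\,[\zeta(u/s)-\zeta(u_0/s)]\,du<0 .
$$

Since $0<R\le s^{-1/2}$, the function $R$ has exactly one critical point $s_*$, and it is a nondegenerate maximum. So $V$ has two wells, with

$$
\kappa_*=R(s_*)>R(0)=\frac{\nu\tanh x}{12x}.
$$

The bound $R\le s^{-1/2}$ holds for all $\gamma\ge0$, and $R$ depends smoothly on $\gamma$. The unique global maximum therefore persists for small $\gamma$.

Finally, $b_0/b_1=1-(\sinh2x-2x)/[x(\cosh2x-1)]$. Termwise comparison of the two power series shows that this increases from $1/3$ to $1$. For $\nu=1$, condition (4) is thus equivalent to $x>x_c$. For $\nu\le3/5$ it holds at every $x>0$.

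## IV. Quantum description: coexistence of two phases

Assume that $V$ has two wells, and let $U$ denote $V$ at $\kappa_*$. We let $\kappa$ tend to $\kappa_*$ as $N\to\infty$, so that

$$
|V_N-U|\le o(1)|\phi|^2. \tag{6}
$$

A small number $\theta\le1/8$ and a large even block size $W$ will be fixed before $N$ is taken large. The constants $C,c>0$ do not depend on $\theta$, $W$ or $N$. All error terms are uniform in the regions and configurations. The notation $Z_D[\cdots]$ means that the classical variables are restricted as indicated.

### A. Molecular labels and c-number substitution

The alignment of the dye tells us which well a cell is in, without any measurement of the quantum field. Define

$$
A_r=\frac1N\sum_jm_{rj}\big(\tfrac13-n_{rj,z}^2\big).
$$

In a c-number field the slots are independent. The mean of $A_r$ is $0$ on $M_-$. On $M_+$ it tends to a constant $A_*>0$, because the Gibbs weight increases with $|\vec n\cdot\phi|$. Give the cell the label $\chi_r=+$ if $A_r>A_*/2$, and $\chi_r=-$ otherwise.

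By Hoeffding's inequality, for large $N$ the label $\chi$ has probability at most $e^{-N\beta_\chi(\phi)}$ in the field $\phi$. Here $\beta_\chi\ge0$ is a fixed continuous function, positive on $M_{-\chi}$ and supported near it. It can be chosen to work for all small $t$ as well. Then $U_\chi=U+\beta_\chi$ vanishes only on $M_\chi$.

We also need a bound on the intensity. Fix the classical variables. For any mode $a$, Jensen's inequality in the energy basis gives the energy–entropy balance inequality

$$
\langle a^\dagger[a,H]\rangle\le\langle a^\dagger a\rangle\ln\frac{\langle aa^\dagger\rangle}{\langle a^\dagger a\rangle}\le1 .
$$

Apply it to the mode with the largest $y=\langle\eta^\dagger\eta\rangle$. The hopping contribution has nonnegative real part by the Schwarz inequality, so $N\kappa y-N\sqrt y\le1$. Hence $\langle|\eta_r|^2\rangle\le C$ everywhere. By the Peierls–Bogoliubov inequality, raising $\kappa$ by $\delta_r\ge0$ at the sites $r$ lowers $\ln Z_D[\cdots]$ by at most $CN\sum\delta_r$.

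Now take c-numbers $\phi_r$ on a subset $B\subset D$. Let $Z_{D\setminus B}(\phi)$ be the partition function of $D\setminus B$, including its bonds to $B$ with $\eta_r$ replaced by $\phi_r$ on $B$. For on-site potentials $v_r$ put

$$
\mathcal Z(\phi;v)=\exp\Big[-N\sum_{r\in B}v_r(\phi_r)-NK\sum_{\langle rr'\rangle\subset B}|\phi_r-\phi_{r'}|^2\Big]Z_{D\setminus B}(\phi).
$$

For every $\phi$, all labels $\chi$ on $B$, and all $\delta_r\ge0$,

$$
Z_D\ge\mathcal Z(\phi;V_N), \tag{7}
$$

$$
Z_D[\chi]\le e^{o(N)|B|+CN\sum_B\delta_r}\,\sup_\phi\mathcal Z\big(\phi;\,V_N+\beta_{\chi_r}+\delta_r|\phi_r|^2\big). \tag{8}
$$

These are versions of the coherent state bounds of Refs. [7,12].

To obtain (7), take coherent states on $B$, and put the remaining degrees of freedom in their Gibbs state in the field $\phi$. The entropy minus energy of this trial state is $\ln\mathcal Z(\phi;V_N)$.

To obtain (8), first raise $\kappa$ by $\delta_r+N^{-1/2}$ on $B$. Then use the Berezin–Lieb inequality

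$$
{\rm Tr}\,e^{-H}\le\int\prod_{r\in B}\Big(\frac N{\pi\lambda^2}\Big)^2d^4\phi_r\;{\rm Tr}'\,e^{-H^{\rm up}(\phi)} .
$$

Here ${\rm Tr}'$ omits the photons of $B$, and $H^{\rm up}$ is the antinormal symbol in those photons. It differs from the normal symbol by at most $C|B|$, because $H$ is at most quadratic in the photon operators. Summing over the molecules of $B$ produces the potentials $V_N+\beta_{\chi_r}$. The spare Gaussian factor integrates to $(N/\lambda^4)^{|B|}$, and (8) follows.

Restrictions on classical variables outside $B$ carry through both bounds. By (6), we may replace $V_N+\beta_\chi$ by $U_\chi$ in (8), after increasing $\delta_r$ by $o(1)$.

### B. Pressures of the two phases

Let $\omega$ be a translation invariant state of finite photon density, and let $P(\omega)$ be its entropy minus energy per cell. The entropy of the classical variables is taken relative to their a priori distribution. For a finite region of any shape,

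$$
S(\omega_D)-\omega(H_D)\ge P(\omega)|D| . \tag{9}
$$

To see this, order the sites lexicographically and expand $S(\omega_D)$ in conditional entropies. By strong subadditivity [13], each term is at least the entropy of a site conditioned on all earlier sites of the lattice. That quantity is the entropy per cell. The bonds left out of $H_D$ are nonnegative, which gives (9).

For $a=\pm$, call $\omega$ an *$a$-state* if $\omega(\chi_r\ne a)\le3\theta$. Let $p^a$ be the supremum of $P$ over $a$-states, and for the moment let $p$ be the supremum over all states. For a square $\Lambda$ of side $L\ge4/\theta$,

$$
pL^2\le\ln Z_\Lambda\le pL^2+o(N)L, \tag{10}
$$

$$
\ln Z_\Lambda[\text{at most }2\theta L^2\text{ labels differ from }a]\le p^aL^2+o(N)L. \tag{11}
$$

The lower bound in (10) follows from (9) and the Gibbs variational principle.

For the upper bounds, apply (8) to the outermost ring of sites and sum over its labels. Up to an error $o(N)L$, the logarithm of the partition function is bounded by the entropy minus energy of a trial state as in (7). In the case of (11), this state keeps the restriction on the interior labels. Tile the plane with independent mirror images of it. Bonds between tiles join equal coherent states and so have zero energy. Averaging over translations does not lower the entropy per cell. The ring adds at most $4/L\le\theta$ to the fraction of wrong labels. This proves (10) and (11).

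At fixed $N$ the same argument has error $O(L)$, for any $\kappa>0$ and small $t$. So $p$ is indeed the thermodynamic pressure.

Equations (8) and (9) for a single cell, without labels, give $p/N\le-\min V+o(1)$ at any $\kappa>0$. Product states give the reverse bound. If $\gamma=0$ and (4) fails, the limit $-\min V$ is differentiable in $\kappa$ by Sec. III. The one-sided derivatives of the convex functions $p/N$ then converge to its derivative uniformly on compact sets. This completes part (i).

With labels, the single-cell bound reads

$$
P(\omega)+t\,\omega(O)\le N\sum_\chi\omega(\chi)\,f_\chi(t)+o(N), \tag{12}
$$

where $f_\chi(t)=-\min(V_t+\beta_\chi)$ is evaluated at $\kappa_*$. As $t\to0$ the minimizers approach $M_\chi$, so $f_\chi(t)=tO_\chi+o(t)$.

For large $N$, a product state with $\phi\in M_a$ is an $a$-state with $P=o(N)$ and $\omega(O)=NO_a+o(N)$. For $a=-$ it has $P=0$ exactly.

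Take $O$ to be the photon number, so that $t$ shifts $\kappa$. Comparing these product states with (12) shows that $p^+-p^-$ has the sign of $t$, for any small fixed $t\ne0$ and large $N$. Both $p^\pm$ are convex in $\kappa$, and hence continuous. So there is a sequence $\kappa_N\to\kappa_*$ at which

$$
p^+=p^-\equiv\bar p,\qquad 0\le\bar p\le p\le o(N). \tag{13}
$$

From now on $\kappa=\kappa_N$. Our aim is to show that $\bar p=p$ exactly.

### C. Pinning the field at a boundary

Divide a square $\Lambda$ into $W\times W$ blocks. Two blocks are *adjacent* if they share a side or a corner. Let $D\subset\Lambda$ be a union of blocks. Its *collar* $B$ consists of the blocks of $D$ adjacent to $\Lambda\setminus D$, and $k_B$ is their number.

Let $Z_D^a$ be the partition function of $D$ when its neighboring sites in $\Lambda\setminus D$ are pinned at one constant $\phi_a\in M_a$. The phase and rotation symmetries act transitively on $M_a$, so the choice of $\phi_a$ does not matter.

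We show that pinning is cheap. If $n(\chi)$ of the labels in the collar differ from $a$, then

$$
Z_D[\chi]\le Z_D^a\exp\Big\{N\big[(\varepsilon_W+o(1))Wk_B+Cn(\chi)/W\big]\Big\}, \tag{14}
$$

where $\varepsilon_W$ denotes a quantity that tends to zero as $W\to\infty$. The construction combines De Giorgi's averaging over layers with a random branch cut, as used for lifting circle-valued maps [14].

Take any field $\phi$ on $B$, and let

$$
E=\sum_{r\in B}U_{\chi_r}(\phi_r)+K\sum_{\langle rr'\rangle\subset B}|\phi_r-\phi_{r'}|^2 .
$$

Let $I$ be the set of sites of $B$ that have a neighbor in $D\setminus B$, so that $|I|\le4Wk_B$. We construct a field $\phi'$ that equals $\phi$ on $I$. Its energy $E'$ is computed with the potential $U$ and includes the bonds to the pinned sites.

Let $\tau_r\in\{1,\dots,W\}$ be the distance from $r$ to $\Lambda\setminus D$ in the maximum norm. On $I$ it equals $W$. Choose $\tau_0$ uniformly from $\{1,\dots,W/2\}$, and set $\phi'_r=\phi_a$ where $\tau_r\le\tau_0$. If $a=-$, leave the other sites unchanged.

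If $a=+$, use the two circular components of the field. By symmetry $U$ depends only on their moduli, and on $M_+$ both moduli equal $\sqrt{s_*/2}$. For each component choose a uniform random angle $\alpha$, and take it as the phase of that component of $\phi_+$. Write the component as $|\phi_r|e^{i(\alpha+\vartheta_r)}$ with $-\pi<\vartheta_r\le\pi$. Where $\tau_r>\tau_0$, make the replacement

$$
\vartheta_r\to\vartheta_r\min\{1,(\tau_r-\tau_0-1)/w\},\qquad w=W^{1/4}.
$$

The potential energy does not increase. Two kinds of bonds can gain energy.

*Twisted bonds* ($a=+$ only). Let one component take the values $z,z'$ at the ends of such a bond, and let $\psi\in[0,\pi]$ be the angle between them. The branch cut separates them with probability $\psi/2\pi$. Otherwise the new angle is at most $\psi+\pi/w$. The mean increase of the energy is therefore at most

$$
C|z||z'|\,(\psi+w^{-2})\le C\big(w^2|z-z'|^2+w^{-2}|z||z'|\big).
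$$

A given bond is twisted with probability at most $Cw/W$. Also $|\phi|^2\le C(1+U)$ by (3). The total mean increase is thus at most $CW^{-1/4}(E+Wk_B)$.

*Bonds between levels $\tau_0$ and $\tau_0+1$.* Such a bond has energy $K\,{\rm dist}(\phi_r,M_a)^2$, where $r$ is its end at level $\tau_0+1$. A given site lies at that level with probability at most $2/W$. By compactness and (3), for every $\epsilon>0$,

$$
{\rm dist}(\phi,M_a)^2\le\epsilon+C_\epsilon U_\chi(\phi)+C\,\mathbf 1_{\chi\ne a}.
$$

The mean cost is at most $C[\epsilon Wk_B+C_\epsilon E/W+n(\chi)/W]$.

Let $\epsilon\to0$ slowly as $W$ grows. Then some choice of the random parameters gives

$$
E'\le E+\varepsilon_W(E+Wk_B)+Cn(\chi)/W .
$$

When $E$ is large we use a cruder field, equal to $\phi$ on $I$ and to $\phi_a$ elsewhere. By (3) its energy is at most $X=C(Wk_B+\sum_I|\phi_r|^2)$. We take the crude field if $E\ge X$, and the previous one otherwise. In either case $|\phi_r'|^2\le|\phi_r|^2+s_*$, and

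$$
E'\le E+C\varepsilon_W\Big(Wk_B+\sum_{r\in I}|\phi_r|^2\Big)+Cn(\chi)/W .
$$

Now apply (8) to $Z_D[\chi]$ with $\delta_r=o(1)+C\varepsilon_W\mathbf 1_{r\in I}$, and apply (7) to $Z^a_D$ with the field $\phi'$. The $\delta_r$ absorb the sum over $I$ and the errors (6). The factor $Z_{D\setminus B}$ is the same for $\phi$ and $\phi'$, since it depends only on the field on $I$. This proves (14).

### D. Walls between dark and bright regions

Let $\Lambda$ have side $L=JW$. A block is *$a$-pure* if at most $\theta W^2$ of its labels differ from $a$. It is *correct* if it and all adjacent blocks are pure with the same sign. A *contour* is a connected component of the incorrect blocks. Its diameter is the longer side of its bounding rectangle, counted in blocks.

Call a configuration *mixed* if each label occurs at more than $2\theta L^2$ sites. To each mixed configuration we assign a partition $\Lambda=\Gamma\cup D_+\cup D_-$ into unions of blocks. If $\Gamma$ has $k$ blocks, the partition has the following properties.

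- (a) $D_+$ and $D_-$ are not adjacent. The collar of $D_a$ consists of at most $8k$ blocks, all $a$-pure.
- (b) $Wk\ge\theta L/3$.
- (c) At most $e^{Ck/\theta}$ partitions occur with a given $k$.
- (d) $\Gamma$ contains at least $\sqrt\theta\,Wk/9$ broken bonds, that is, bonds whose ends have different labels.

We take $\Gamma$ to be the union of all contours of diameter at least $d$. The integer $d\le J$ is chosen in the proof of (b).

*Property (a).* Every cycle of the block graph is a sum of triangles modulo 2. It follows that, in any component of the complement of a contour, the blocks adjacent to the contour form a connected set [15]. Indeed, suppose they split into two nonadjacent parts. Some cycle would then contain exactly one edge from the contour to the first part, whereas every triangle contains an even number of such edges. These boundary blocks are correct, so they share one sign.

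For a contour of diameter less than $d$, the complement of its bounding rectangle is connected. Call the component of the contour's complement that contains it the exterior. A contour of diameter at least $d$ does not fit in the rectangle. It therefore lies in the exterior, together with the blocks adjacent to it.

Take a path in $\Lambda\setminus\Gamma$ between two blocks adjacent to $\Gamma$. Whenever it meets a small contour, reroute it along that contour's exterior boundary. The new path passes only through correct blocks, so its ends have the same sign. Each component of $\Lambda\setminus\Gamma$ thus has a definite sign next to $\Gamma$. This defines $D_\pm$ and proves (a).

*Property (b).* Let the contours have diameters $d_i$ and sizes $k_i\ge d_i$. We claim that $\sum_i d_ik_i\ge\theta J^2$. This is clear if some $d_i=J$. Otherwise the path argument shows that all blocks outside the bounding rectangles are pure with one sign. The opposite label then occurs at no more than $\theta L^2+W^2\sum d_i^2$ sites. Since the configuration is mixed, the claim follows.

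Writing $k(d)=\sum_{d_i\ge d}k_i$, we obtain

$$
\sum_{d=1}^Jk(d)=\sum_id_ik_i\ge\theta J^2\ge\frac\theta3\sum_{d=1}^J\Big(J+\frac{J^2}{d^2}\Big).
$$

Choose $d$ so that

$$
k=k(d)\ge\frac\theta3\Big(J+\frac{J^2}{d^2}\Big). \tag{15}
$$

This gives (b).

*Property (c).* There are $J\le3k/\theta$ values of $d$. Mark one block in each of the at most $k/d$ contours of $\Gamma$. By (15), the number of possible sets of marks is at most

$$
\sum_{i\le k/d}\binom{J^2}{i}\le d^{2k/d}(1+d^{-2})^{J^2}\le e^{k+3k/\theta}.
$$

There are at most $2^{8k}$ ways to grow $\Gamma$ from the marks, and at most $2^{8k}$ ways to assign the signs.

*Property (d).* An impure block contains at least $\sqrt\theta\,W$ broken bonds. This is immediate if all its rows, or all its columns, contain both labels. Otherwise one label is confined to the crossings of the rows and columns that contain both, so there are more than $\theta W^2$ such crossings.

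Two pure blocks of opposite sign that share a side contain at least $(1-2\theta)W\ge\sqrt\theta\,W$ broken bonds. Every incorrect block has an impure block or such a pair in its $3\times3$ neighborhood, and these belong to the same contour. Each bond is counted at most nine times, which proves (d).

### E. Equality of the pressures and the density jump

Fix a partition, and let $\mathcal R$ stand for any error bounded by $C(\theta+\varepsilon_W+o(1))NWk$. We need three estimates.

First, a broken bond has a positive cost:

$$
\tfrac14U_+(\phi)+\tfrac14U_-(\phi')+K|\phi-\phi'|^2\ge c .
$$

Drop the nonnegative bond terms between $\Gamma$ and $D_\pm$. Apply (8) and (d) to the whole of $\Gamma$, and apply (14) and (a) to $D_\pm$. The sums over labels contribute only $e^{o(N)k}$. We get

$$
\ln Z_\Lambda[\Gamma,D_\pm]\le-c\sqrt\theta\,NWk+\ln Z^+_{D_+}+\ln Z^-_{D_-}+\mathcal R . \tag{16}
$$

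Second, use (7) with the constant field $\phi_a$ on $\Gamma$, and then (10). For either sign $a$,

$$
\ln Z^a_{D_+}+\ln Z^a_{D_-}\le\ln Z_\Lambda+\mathcal R\le pL^2+\mathcal R . \tag{17}
$$

The error $o(N)L$ has been absorbed using (b).

Third, (14) bounds $Z^a_D$ from below by $e^{-\mathcal R}\sum_\chi Z_D[\chi]e^{-CNn(\chi)/W}$, for $D=D_+$ or $D_-$. Estimate this sum by the Gibbs variational principle, using the restriction of an $a$-state as the trial state. In such a state the mean of $n(\chi)$ is at most $3\theta|B|$. Equations (9) and (13) then give

$$
\ln Z^a_D\ge\bar p\,|D|-\mathcal R . \tag{18}
$$

Together, (17) and (18) give $\ln Z^a_{D_a}\le pL^2-\bar p|D_{-a}|+\mathcal R$. Insert this in (16), and use $|D_+|+|D_-|=L^2-W^2k$ and $\bar p=o(N)$. With $\Delta=p-\bar p$, the result is

$$
\ln Z_\Lambda[\Gamma,D_\pm]\le pL^2+\Delta L^2-c\sqrt\theta\,NWk+\mathcal R . \tag{19}
$$

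Suppose that $\Delta>0$. By (13), $\Delta=o(N)$. For large $N$ we can therefore choose $L\ge4/\theta$, a multiple of $W$, such that

$$
\tfrac12\theta^2N\le\Delta L\le\theta^2N .
$$

This is the critical droplet scale familiar from Zahradník's form of Pirogov–Sinai theory [16]. By (b), $\Delta L^2\le3\theta NWk$, so this term is part of $\mathcal R$.

The gain in (19) is of order $\sqrt\theta$, while the loss is of order $\theta+\varepsilon_W+o(1)$. Take $\theta$ small, then $W$ large, and then $N$ large. Summing over partitions with (c), the mixed configurations contribute at most

$$
e^{pL^2}\sum_{k\ge1}e^{Ck/\theta-c\sqrt\theta NWk/2}<\tfrac13e^{pL^2}.
$$

By (11), each of the two classes of unmixed configurations contributes at most

$$
e^{\bar pL^2+o(N)L}\le e^{pL^2-\theta^2NL/2+o(N)L}<\tfrac13e^{pL^2}.
$$

Thus $Z_\Lambda<e^{pL^2}$, which contradicts (10). We conclude that

$$
p^+=p^-=p\qquad\text{at }\kappa=\kappa_N .
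$$

For each sign $a$, take $a$-states $\omega_i$ with $P(\omega_i)\to p\ge0$. Use (12) with both signs of $t$, letting first $N\to\infty$ and then $t\to0$. This shows that every limit point of $\omega_i(O)$ equals $N[O_a+O(\theta)+o(1)]$.

Since $p(t)\ge P(\omega_i)+t\,\omega_i(O)$, each such limit point lies between $p'(0^-)$ and $p'(0^+)$. This bounds the jump from below. In the other direction, (12) gives $p(t)-p(0)\le N\max_\chi f_\chi(t)+o(N)$, and convexity then bounds the jump from above. For $\theta$ small enough we obtain (5), and the theorem is proved.

## V. Discussion

The first-order condensation predicted in Ref. [6] is a true singularity of the two-dimensional quantum system. For rotating molecules it occurs at every $x>x_c$ once $N$ is large enough, including detunings where the Landau expansion fails. As $N$ grows, its position and size approach the maximum value and the maximizer of the single function $R(s)$. For $x\le x_c$, fluctuations cannot produce a jump of order $N$.

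For $\gamma=0$ the bright well has $z_g>1$ wherever $g>0$. For mobile molecules the filling $1-(1-\nu)/z_g$ then exceeds its dark value $\nu$. The excitation probability of a molecule, $\frac12(1-x\tanh G/G)$, also increases with the field. By (5), the densities of photons, excitations and dye therefore jump together, and by continuity they still do so for small $\gamma$. A mean density imposed inside the jump lies on an exactly linear segment of the free energy, which is the phase separation discussed in Refs. [5,6]. For dark fillings $\nu\le3/5$ and small $\gamma$, this happens at any detuning.

The result has several limits. The lattice is kept as an ultraviolet cutoff, and losses and vibrons are left out. We have not estimated how large $N$ must be, so we make no claim about the particular cavity of Ref. [1]. For mobile molecules with a diamagnetic coefficient that is not small, the two-well property has to be checked from (2), which is a problem in one variable. Finally, the proof says nothing about correlations at large distances. Algebraic order in the bright phase remains open, as does the possibility of a weak fluctuation-induced jump below $x_c$.
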